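\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OBPDD}{\textup{\textsc{OBP-DD}}}
\newcommand{\FirstFit}{\textup{\textsc{First-Fit}}}
\newcommand{\BestFit}{\textup{\textsc{Best-Fit}}}
\newcommand{\AnyFit}{\textup{\textsc{Any-Fit}}}
\newcommand{\SplitFit}{\textup{\textsc{Split-Fit}}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ta}{t_{\mathrm{arr}}}
\newcommand{\tc}{t_{\mathrm{cl}}}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\dl}{dl}

\title{The Optimal Deterministic Ratio for\\ Online Bin Packing with Dispatch Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

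\begin{document}
\maketitle

\begin{abstract}
We study \emph{online bin packing with dispatch deadlines}, in which every item is packed on arrival and a bin leaves as soon as one of its items reaches its deadline. Chiang, Hon, Iwama, and Yang proved that \FirstFit{} has competitive ratio $16/7$ and that every deterministic algorithm has ratio at least $11/5$.

We close this gap: every deterministic algorithm has ratio at least $16/7$, so \FirstFit{} is optimal. It remains optimal under any upper bound $\alpha\in(0,1]$ on the item sizes, where the best deterministic ratio is exactly $1+m^2/(m^2-m+1)$ with $m=\max\{3,\lfloor1/\alpha\rfloor+1\}$. The restriction to deterministic algorithms is necessary, as we give a randomized algorithm whose ratio is strictly below $16/7$. In addition, every randomized algorithm has ratio at least $2$, and \BestFit{} has ratio exactly $27/10$.
\end{abstract}

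\section{Introduction}

In \emph{online bin packing}, a sequence of items must be placed into as few unit-capacity bins as possible, and each placement is fixed before the next item is seen. The two best-known algorithms, \FirstFit{} and \BestFit{}, both have asymptotic competitive ratio $17/10$~\cite{johnson}. Neither is optimal even for the absolute ratio, whose best possible value is $5/3$~\cite{fivethirds}.

Chiang, Hon, Iwama, and Yang~\cite{source} recently introduced a version in which bins depart, like trucks at a loading dock. In \emph{Online Bin Packing with Dispatch Deadlines} (\OBPDD{}), an item $p$ has an arrival time $\arr(p)$, a size $s(p)\in(0,1]$, and a deadline $\dl(p)\ge\arr(p)$. The algorithm learns these values when $p$ arrives and must then choose its bin. A bin is unavailable after the earliest deadline of its items, and the cost is the number of bins used.

The two main theorems of~\cite{source} state that \FirstFit{} has ratio exactly $16/7\approx2.28571$ and that every deterministic algorithm has ratio at least $11/5$. That paper also proves the lower bound $16/7$ for \AnyFit{} algorithms, which open a bin only when forced to. It asks whether the gap can be narrowed, whether knowing the deadlines helps, and whether \BestFit{} is worse than \FirstFit{}. We know of no later progress on these questions.

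Several neighboring problems have been studied. Offline, the task is to partition a weighted interval graph into cliques of bounded weight, which has a $2$-approximation~\cite{myung}. If an online algorithm may postpone packing an item until its deadline, one obtains \emph{timely bin packing}, whose deterministic ratio lies between $3/2$ and $2$; see~\cite{timely} and the references there. Other models replace deadlines by delay costs~\cite{epstein,lu}.

\paragraph{Our Results.}
Our main result is that no deterministic algorithm has ratio below $16/7$ (Theorem~\ref{thm:GLB}). Hence \FirstFit{} is optimal, and a deterministic algorithm gains nothing in the worst case from reading the deadlines. We prove this for every bound on the item sizes. For $\alpha\in(0,1]$, put
\begin{equation}\label{eq:rho}
m=\max\{3,\lfloor1/\alpha\rfloor+1\},\qquad \rho=\frac{m^2}{m^2-m+1}.
\end{equation}
On inputs with sizes at most $\alpha$, the optimal deterministic ratio is exactly $1+\rho$, and \FirstFit{} attains it. This value is $16/7$ for $\alpha>1/3$, it is $29/13$ for $1/4<\alpha\le1/3$, and it tends to $2$ as $\alpha\to0$.

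Section~\ref{sec:classical} treats the classical algorithms. It gives the upper bound $1+\rho$ for \FirstFit{} (Theorem~\ref{thm:FF}), whose case $m=3$ is due to~\cite{source}. It also shows that \BestFit{} has ratio exactly $27/10$ (Theorem~\ref{thm:BF}), so deadlines separate the two algorithms.

Section~\ref{sec:GLB} proves the main lower bound and can be read on its own. From~\cite{source} we take the adaptive rule for choosing deadlines, the tiny items that end the input, and the outline of the \AnyFit{} instance. Similar adaptive rules have been used to choose item sizes; see, e.g.,~\cite{adaptive}. The new ingredients are a choice of sizes and a stopping rule under which no deviation from \FirstFit{} is profitable, and an initial supply of small items that handles very early deviations.

It is natural to ask whether $16/7$ is also a lower bound for randomized algorithms. Section~\ref{sec:random} shows that it is not: occasionally opening an unnecessary bin gives ratio at most $16/7-10^{-5}$ (Theorem~\ref{thm:SF}). The purpose of this result is the separation, and we have not optimized the constant. We do not determine the optimal randomized ratio, but we show that it is at least $2$ (Theorem~\ref{thm:RLB}).

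\section{Preliminaries}

We use the conventions of~\cite{source}. A dispatched bin is called \emph{closed}. Items with equal arrival times are revealed and packed one at a time, and all arrivals at time $t$ precede the closings at time $t$. Thus a set of items can share a bin exactly when its total size is at most $1$ and the intervals $[\arr(p),\dl(p)]$ have a common point. We write $s(B)$ for the total size of a bin $B$ and $s(I)$ for that of an input $I$. Clearly $s(I)\le\OPT(I)$.

The \emph{competitive ratio} of $\ALG$ is $\sup_I\ALG(I)/\OPT(I)$. For a randomized algorithm, the numerator is the expected cost on the fixed input $I$; that is, the adversary is oblivious. Our upper bounds have no additive constant, and our lower bounds use inputs with $\OPT(I)\to\infty$, so all results apply to the asymptotic ratio as well.

\paragraph{Algorithms.}
Among the open bins with room for the current item, \FirstFit{} ($\FF$) chooses the one opened first, and \BestFit{} ($\BF$) chooses a fullest one, breaking ties arbitrarily. Both open a new bin if there is no such bin. All algorithms in our upper bounds keep a bin open until its earliest deadline.

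\paragraph{Groups of Bins.}
The following is a simplified form of the snapshot argument of~\cite{source}. Fix an input, an optimal packing, and the final packing of the online algorithm. The \emph{trigger} of an online bin is its item of earliest deadline, with ties broken by input order. The \emph{gap} of an online bin $B$ is $1-s(B)$, measured at the end of the run.

For a bin $X$ of $\OPT$, the \emph{group of $X$} consists of the online bins whose triggers belong to $X$. There are $\OPT(I)$ groups, some possibly empty. Fix a time $t_X$ common to the intervals of all items of $X$. An item in a bin of this group is \emph{timely} if it arrives by time $t_X$. Then all triggers of the group are timely, their total size is at most $1$, and all bins of the group stay open until the arrivals at time $t_X$ have been processed.

\begin{lemma}\label{lem:size}
Let $B_0,\dots,B_n$, with $n\ge1$, be bins of one group, with gaps $g_0,\dots,g_n$ and total size $S$. Suppose that
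\begin{equation}\label{eq:star}
\text{every timely item of $B_j$ is larger than $g_i$ whenever $i<j$.}
\end{equation}
Then $\sum_{i<n}g_i<1$ and
\[
S>n-\sum_{i<n}g_i+\max_{i<n}g_i\ge n-1+\frac1n .
\]
\end{lemma}
\begin{proof}
The trigger of $B_{i+1}$ is larger than $g_i$, so $\sum_{i<n}g_i<1$. The trigger of $B_n$ is larger than $\max_{i<n}g_i$, which gives the strict bound on $S$. The last inequality holds because the maximum is at least the average.
\end{proof}

\section{First-Fit and Best-Fit}\label{sec:classical}

\subsection{First-Fit}

\begin{theorem}\label{thm:FF}
Let $\alpha\in(0,1]$ and let $\rho$ be as in~\eqref{eq:rho}. If all sizes in $I$ are at most $\alpha$, then $\FF(I)\le\OPT(I)+\rho\,s(I)\le(1+\rho)\OPT(I)$.
\end{theorem}
\begin{proof}
It suffices to show that a group with $K$ bins and total size $S$ satisfies $K\le1+\rho S$. This is clear for $K\le1$. Otherwise, let $B_0,\dots,B_n$ be its bins in opening order. The $\FF$ rule gives~\eqref{eq:star}, and we need
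\[
S\ge n/\rho=n-n(m-1)/m^2.
\]
The two cases below extend the two estimates made in~\cite{source} for $m=3$.

If $n\ge m$, Lemma~\ref{lem:size} gives $S>n-n(n-1)/n^2$. This suffices because $(x-1)/x^2$ is decreasing for $x\ge2$.

Suppose that $n<m$. We claim that each $B_j$ with $j<n$ has at least $m-1$ timely items. Indeed, the trigger of $B_n$ did not fit into $B_j$. If $m=3$, it would have fit had the trigger of $B_j$ been the only timely item there. If $m\ge4$, then $\alpha\le1/(m-1)$, so it would have fit with any $m-2$ items.

Consequently, if $g_i>1/m$, then~\eqref{eq:star} gives $g_j<1/m$ for all $i<j<n$. So at most one of $g_0,\dots,g_{n-1}$ exceeds $1/m$. Lemma~\ref{lem:size} now gives $S>n-(n-1)/m$, which suffices because $m(n-1)\le n(m-1)$.
\end{proof}

\subsection{Best-Fit}

The weakness of $\BF$ is that tiny items with early deadlines can be steered into many different bins. Our lower bound combines this observation with a variant of the classical $17/10$ example~\cite{johnson}. Our upper bound applies the classical weight function to each group, following Sgall's analysis of \BestFit{}~\cite{sgall}.

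\begin{theorem}\label{thm:BF}
\BestFit{} has competitive ratio exactly $27/10$.
\end{theorem}
\begin{proof}
We begin with the lower bound. A \emph{pattern} is a list of sizes with sum $L<1$, each of which is at least $1-L$. Let $\eta>0$ be sufficiently small in terms of all other parameters, and let $t_\infty$ be later than all arrivals. A \emph{batch} releases copies of one pattern at a single time $t$. The items of the $j$-th copy have deadline $t_\infty$, and the first of them is enlarged by $2j\eta$. Each copy is followed by an item of size $\eta$ and deadline $t$.

Suppose that no bin is open when a batch starts. By induction, when the $j$-th copy starts, all open bins have sizes in $(L,L+(2j-1)\eta]$. No item of the copy fits into them, so the copy occupies one new bin. This bin has size $L+2j\eta$ and is the fullest, so it receives the $\eta$-item. Hence $\BF$ uses one bin per copy, and all these bins close at time $t$.

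Let $N$ be a large integer. For $r=1,\dots,N$, put $\delta_r=20^{r-N}/1000$, $a_r=1/6-6\delta_r$, and $b_r=1/6+20\delta_r$. Release the following four batches for each $r$, using $4N$ distinct times.
\begin{center}
\begin{tabular}{c|c|c}
pattern & sum & copies\\ \hline
$(1/2)$ & $1/2$ & $10N$\\
$(1/3-2\delta_r,\ 1/3+5\delta_r)$ & $2/3+3\delta_r$ & $5N$\\
$(a_r,a_r,a_r,b_r,b_r)$ & $5/6+22\delta_r$ & $N$\\
$(a_r,a_r,b_r,b_r,b_r)$ & $5/6+48\delta_r$ & $N$
\end{tabular}
\end{center}
Finally, release $10N^2$ items of size $\eta$ at distinct later times, each due on arrival. Then $\BF(I)=17N^2+10N^2$.

Offline, form $5N$ bins of each of the following types, where sizes are given without the enlargements: $\{1/2,\,1/3+5\delta_r,\,a_r\}$ for $r\le N$; $\{1/2,\,1/3-2\delta_{r+1},\,b_r\}$ for $r<N$; and $\{1/2,\,b_N\}$. Each of these $10N^2$ bins has free space at least $\delta_1$, enough for the enlargements and one final item. Use $5N$ more bins for the items of size $1/3-2\delta_1$, and one bin per batch for its $\eta$-items. Thus $\OPT(I)\le10N^2+9N$, and the lower bound follows.

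We turn to the upper bound. Give an item of size $x$ the weight $6x/5+v(x)$, where the \emph{bonus} is
\[
v(x)=\begin{cases}
0 & x\le1/6,\\
\frac35(x-\frac16) & 1/6<x\le1/3,\\
1/10 & 1/3<x\le1/2,\\
2/5 & x>1/2.
\end{cases}
\]
A bin with no item larger than $1/2$ has at most five positive bonuses, each at most $1/10$. A bin with such an item has at most two other positive bonuses, and if there are two, they sum to at most $\frac35(\frac12-\frac13)=\frac1{10}$. So every feasible bin has bonus at most $1/2$ and weight at most $17/10$. It therefore suffices to show that a group of $K$ bins has weight at least $K-1$.

Fix a group and count only timely items. Discard the bins of weight at least $1$. Let $B_1,\dots,B_k$ be the remaining bins in opening order, with timely sizes $\ell_1,\dots,\ell_k$. We may assume $k\ge2$. Each $\ell_i$ is below $5/6$, and each item has size at most $1/2$.

Let $i\le k-2$. The bin $B_{i+1}$ has at least two items, since the first item of $B_{i+2}$ did not fit into it. The first item of $B_{i+1}$ did not fit into $B_i$, so $B_i$ was already more than half full. Hence $B_i$ was fuller than $B_{i+1}$ when the second item of $B_{i+1}$ arrived, and this item did not fit into $B_i$ either. Both items are thus larger than $1-\ell_i>1/6$. Moreover, $1-\ell_i<1/3$, since $B_{i+1}$ has weight below $1$. The total bonus $v(B_{i+1})$ therefore satisfies
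\[
\tfrac65\ell_i+v(B_{i+1})\ge\tfrac65\ell_i+\tfrac65\left(\tfrac56-\ell_i\right)=1.
\]
Summing over $i\le k-2$ and adding $\frac65(\ell_{k-1}+\ell_k)>1$ shows that these bins have weight at least $k-1$.
\end{proof}

\section{General Lower Bound}\label{sec:GLB}

We describe the idea for $m=3$. The input consists of phases, and all bins that the algorithm opens in a phase close before the next one. In a phase, the adversary releases items of total size just above $2/3$, followed by items of sizes
\[
1/3-3\varepsilon,\quad 1/3+3\varepsilon,\quad 1/3+\varepsilon,\quad 1/3+\varepsilon,\quad 1/3+\varepsilon .
\]
$\FF$ spends four bins on total size about $7/3$. An algorithm that opens a bin sooner ends the phase sooner. The point of these sizes is that the items which opened bins always fit into a single offline bin. In particular, the last three items are interchangeable, and any two of them fit with the first.

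One difficulty remains. If the algorithm opens a second bin during the initial $2/3$, the phase costs it two bins and costs $\OPT$ one, a ratio of only $2$. However, a third of that offline bin is empty. We fill this space with small items released at the very start, which cost the algorithm another $1/3$ of a bin per phase and raise the ratio to $7/3$.

\paragraph{Deadlines.}
Fix a deterministic algorithm $\ALG$. We use the update rule of~\cite{source}, which maintains three numbers $\ta<\tc<t_\infty$. Every item of the current phase arrives at time $\ta$ and has deadline $t=(\tc+t_\infty)/2$. If it opens a bin of $\ALG$, we call it \emph{early} and set $\tc\leftarrow t$. Otherwise, we call it \emph{late} and set $t_\infty\leftarrow t$. After each phase, we choose new values $\ta<\tc$ inside the current interval $(\tc,t_\infty)$.

Since $\tc$ only increases and $t_\infty$ only decreases, the following two facts hold.
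\begin{enumerate}
\item Every bin that $\ALG$ opens in a phase closes before the next value of $\ta$.
\item The interval of a late item contains the arrival times of all later phases and the final interval $[\ta,t_\infty]$.
\end{enumerate}

\paragraph{Item sizes.}
Let $m$ and $\rho$ be as in~\eqref{eq:rho}, let $N$ be a large multiple of $m$, and put
\[
\varepsilon=\frac1{m^3N^2},\qquad \gamma=\frac{1/m-(m^2+1)\varepsilon}{N}.
\]
A \emph{grain} is an item of size $\gamma$. We also use the following types.
\begin{center}
\begin{tabular}{c|cccccc}
type & $T$ & $A$ & $D$ & $E$ & $F$ & $G$\\ \hline
size & $\varepsilon$ & $1/m-m^2\varepsilon$ & $m^3\varepsilon$ & $1/m-m\varepsilon$ & $1/m+m\varepsilon$ & $1/m+\varepsilon$
\end{tabular}
\end{center}
Since $1/m<\alpha$, all sizes lie in $(0,\alpha]$ for large $N$. Items of types $A,E,F,G$ are called \emph{pieces}. Any set consisting of one $A$, at most $m-1$ further pieces, and one item of size $\varepsilon$ has total size at most
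\begin{equation}\label{eq:fit}
(1/m-m^2\varepsilon)+(m-1)(1/m+m\varepsilon)+\varepsilon=1-(m-1)\varepsilon<1.
\end{equation}

\paragraph{Item-release procedure.}
A \emph{main phase} begins with one $T$, then $m-1$ copies of $A$, and then one $D$. These items have total size
\[
1-1/m+(m^2+1)\varepsilon=1-N\gamma .
\]
If one of them opens a second bin, the phase ends at once and is called \emph{short}.

Otherwise, the phase is \emph{long}, and the adversary continues with $E,F,G,G,G,\dots$. Let $k$ be the number of bins opened so far in the phase, not counting the first. Let $u$ be the number of pieces released so far in the phase, including the copies of $A$. The phase ends as soon as
\begin{equation}\label{eq:stop}
k\ge\rho u/m .
\end{equation}

\begin{lemma}\label{lem:phase}
Every long phase ends. Moreover, one can select exactly $m$ of its pieces so that:
\begin{enumerate}
\item the selected pieces together with $T$ have total size at most $1$ and include all early items of the phase;
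\item at least a $1/m$ fraction of the unselected pieces are of type $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bin has free space $N\gamma<1/m-m\varepsilon$, so it cannot take an item of type $E$, $F$, or $G$. Thus $E$ opens a bin. At this point $k=1$ and $u=m$. As $\rho>1$, the phase cannot end while $k=1$.

Suppose that $F$ opens a bin. Then $k=2$ and $u=m+1$, and~\eqref{eq:stop} holds because
\[
2(m^2-m+1)-m(m+1)=(m-1)(m-2)\ge0 .
\]
Select $E$, $F$, and $m-2\ge1$ copies of $A$. They fit with $T$ by~\eqref{eq:fit}, and the only unselected piece is an $A$.

Now suppose that $F$ does not open a bin, so it joins $E$. Since $s(E)+s(F)=2/m$ and $s(G)>1/m$, no bin after the first can hold $m$ pieces. If $u$ reaches $m^2-m+1$, these bins hold $(m-1)^2+1$ pieces, so $k\ge m$. On the other hand, \eqref{eq:stop} holds whenever $k=m$ and $u\le m^2-m+1$. Hence the phase ends with
\[
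2\le k\le m\qquad\text{and}\qquad u\le m^2-m+1.
\]
The early items are $T$, $E$, and at most $m-1$ copies of $G$. Let $h\ge1$ be the total number of copies of $G$.

If $h\ge m-1$, select $E$ and $m-1$ copies of $G$, including the early ones. With $T$, their total size is exactly $1$. At most $(m-1)^2$ pieces are unselected, and $m-1$ of them are of type $A$.

If $h<m-1$, select $E$, all copies of $G$, and $m-1-h\ge1$ copies of $A$. They fit with $T$ by~\eqref{eq:fit}. The unselected pieces are $F$ and $h$ copies of $A$.
\end{proof}

Algorithm~\ref{alg:adversary} gives the complete adversary. Its first step uses at most $N^2$ grains, because
\[
N^2\gamma=N/m-N(m^2+1)\varepsilon>N/m-1 .
\]

\begin{algorithm}[ht]
\caption{Adversary for the lower bound $1+\rho$}\label{alg:adversary}
\begin{algorithmic}[1]
\State In an initial phase, release grains until $\ALG$ has opened $N/m$ bins.
\State Run main phases until there have been $N$ short phases or $N^2$ long phases.
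\State Let $P$ be the total number of unselected pieces of the long phases, and let $M=\lceil P/m\rceil$.
\State Release $M$ \emph{final items} of size $\varepsilon$ at distinct times in $(\ta,t_\infty)$, each due on arrival.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:GLB}
Let $\alpha\in(0,1]$ and let $\rho$ be as in~\eqref{eq:rho}. On inputs with sizes at most $\alpha$, every deterministic online algorithm has competitive ratio at least $1+\rho$. In particular, the optimal deterministic competitive ratio of \OBPDD{} is exactly $16/7$.
\end{theorem}
\begin{proof}
Let $I$ be the input produced by Algorithm~\ref{alg:adversary}, with $N_s\le N$ short phases and $N_\ell\le N^2$ long phases. Put $W=N_\ell+M$. The long phases contain $mN_\ell+P\ge m(W-1)$ pieces, so by~\eqref{eq:stop} they cost $\ALG$ at least $N_\ell+\rho(W-1)$ bins. The initial phase costs $N/m$ bins, each short phase costs two, and each final item costs one. Therefore
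\begin{equation}\label{eq:alg}
\ALG(I)\ge N/m+2N_s+(1+\rho)W-\rho .
\end{equation}

Offline, we pack the items as follows.
\begin{itemize}
\item For each long phase, one bin holds $T$ and the selected pieces.
\item The unselected pieces are late. At least $P/m$ of them, and hence at least $M$, are of type $A$. Distribute them over $M$ bins so that each bin has an $A$ and at most $m$ pieces. Add one final item to each bin, which is possible by~\eqref{eq:fit}.
\item Take $N$ bins, and give each short phase one of them for all its items. Each of the $N$ bins still has free space at least $N\gamma$, so together they can hold all late grains.
\item One bin holds the early grains, of total size $N\gamma/m<1$. One bin holds the $D$-items of the long phases, which are late and have total size at most $N^2m^3\varepsilon=1$.
\end{itemize}
A bin containing an early item can be dispatched at the arrival time of that item's phase. A bin containing a final item can be dispatched when that item arrives. All other bins contain only late items and can be dispatched at time $t_\infty$. So the packing is feasible, and
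\[
\OPT(I)\le W+N+2 .
\]

Since $(m+1)(m^2-m+1)=m^3+1$, we have $2+1/m>1+\rho$. Thus, if $N_s=N$, then~\eqref{eq:alg} gives
\[
\frac{\ALG(I)}{\OPT(I)}\ge\frac{(1+\rho)(W+N)-\rho}{W+N+2}\ge1+\rho-O(1/N).
\]
Otherwise $W\ge N_\ell=N^2$, and
\[
\frac{\ALG(I)}{\OPT(I)}\ge\frac{(1+\rho)W-\rho}{W+N+2}\ge1+\rho-O(1/N).
\]
Letting $N\to\infty$ proves the lower bound. Note that $\OPT(I)\ge N$, because the intervals of the $T$-items are pairwise disjoint. Theorem~\ref{thm:FF} gives the matching upper bound.
\end{proof}

\section{A Randomized Algorithm}\label{sec:random}

\begin{theorem}\label{thm:SF}
There is a randomized online algorithm for \OBPDD{} with competitive ratio at most $16/7-10^{-5}$.
\end{theorem}

The idea is that a group on which $\FF$ does badly has four bins, three of which have triggers of size near $1/3$. By occasionally changing how such items are paired, we can make two triggers land in the same bin. The proof has three steps: we describe the bad groups, bound the harm that a change can do, and show that helpful changes are frequent.

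Call an item \emph{medium} if its size lies in $(1/4,3/8)$. Any two medium items fit together. Our algorithm, \SplitFit{} ($\SF$), keeps a list of all bins it has opened, including closed ones; see Algorithm~\ref{alg:SF}. Each item $x$ has an independent coin $c_x\in\{0,-,+\}$, taking these values with probabilities $400/402$, $1/402$, and $1/402$. Like $\FF$, the algorithm does not consult deadlines when it chooses a bin.

\begin{algorithm}[ht]
\caption{\SplitFit{} on the arrival of an item $x$}\label{alg:SF}
\begin{algorithmic}[1]
\State If no open bin has room for $x$, pack $x$ into a new bin at the end of the list and return.
\State Select the first open bin $B$ in the list that has room for $x$.
\State Call $x$ \emph{eligible} if $x$ is medium, $B$ is last in the list, $B$ is not a twin, and $B$ consists of a single medium item.
\If{$x$ is eligible and $c_x\ne0$}
\State Pack $x$ into a new bin, inserted just before $B$ if $c_x=-$ and just after $B$ if $c_x=+$.
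\State Call $B$ and the new bin \emph{twins}.
\Else
\State Pack $x$ into $B$.
\EndIf
\end{algorithmic}
\end{algorithm}

Fix an input $I$, an optimal packing, and the times $t_X$. A \emph{run} is an assignment of values to the coins. Bins are always ordered by the final list. An item \emph{passes} a bin $B$ if, when the item arrives, $B$ already exists and is either closed or lacks room for it.

\begin{lemma}\label{lem:list}
The following hold in every run.
\begin{enumerate}
\item[(a)] If $B$ precedes $B'$, then every item of $B'$ passes $B$, except for the first item of $B'$ when $B$ and $B'$ are twins of each other.
\item[(b)] If $x$ is eligible with selected bin $B$, then changing $c_x$ does not affect, at any time, the bins that precede $B$ when $x$ arrives.
\end{enumerate}
\end{lemma}
\begin{proof}
A new bin is inserted ahead of an existing bin only when the two become twins, and twins stay adjacent. Hence, apart from the exception in (a), $B$ exists when an item of $B'$ arrives. The bin selected for this item, if any, is $B'$ or a twin of $B'$ other than $B$, and so it comes after $B$. This proves (a). For (b), the bins in question are never again last, and every later item is offered to them before any other bin. Their contents thus do not depend on $c_x$ or on later coins.
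\end{proof}

The later bin of a twin pair is \emph{faulty} if its first item is no larger than the gap of the earlier bin. From now on, we \emph{omit faulty bins from the groups}. By Lemma~\ref{lem:list}(a), every group $B_0,\dots,B_n$ then satisfies~\eqref{eq:star}.

A bin is \emph{heavy} if its size exceeds $1/4$. A group with $K$ bins and total size $S$ has \emph{slack} $\sigma=1+9S/7-K$. The group is \emph{critical} if $K=4$ and $S<19/8$. In that case, $B_1$ and $B_2$ are its \emph{middle} bins.

\begin{lemma}\label{lem:slack}
Every group has $\sigma\ge0$. A noncritical group with $h\ge1$ heavy bins has $\sigma\ge\max\{3/56,\,h/75\}$.
\end{lemma}
\begin{proof}
If $K\le1$, then $\sigma\ge9S/7\ge9h/28$. If $K=2$, Lemma~\ref{lem:size} gives $S>1$, so $\sigma>2/7$.

Let $K=3$, and suppose that $g_0,g_1\ge3/8$. The timely items of $B_1$ are larger than $3/8$ and $s(B_1)\le5/8$, so the trigger of $B_1$ is its only timely item. The trigger of $B_2$ is also larger than $3/8$, so it is not the first item of a twin, and it passes $B_1$. This is impossible, since $B_1$ is open at that time and the two triggers fit together. Hence Lemma~\ref{lem:size} gives $S>2-\min\{g_0,g_1\}>13/8$, and $\sigma>5/56$.

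If $K=4$, Lemma~\ref{lem:size} gives $S>7/3$, so $\sigma>0$. If the group is also noncritical, then $\sigma\ge3/56>4/75$.

If $K=n+1\ge5$, Lemma~\ref{lem:size} gives $\sigma>(2n-9+9/n)/7$. This equals $5/28$ for $n=4$ and grows by more than $1/7$ with each increment of $n$, so both bounds hold.
\end{proof}

\begin{lemma}\label{lem:critical}
In a critical group $B_0,\dots,B_3$:
\begin{enumerate}
\item[(a)] all four bins are heavy and have gaps larger than $1/4$, and the triggers of $B_1,B_2,B_3$ are larger than $1/4$;
\item[(b)] $s(B_3)<3/8$, and the only timely item of $B_3$ is its trigger, which is medium;
\item[(c)] a middle bin that is not a twin has exactly two timely items, both medium.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $S=3-g_0-g_1-g_2+s(B_3)<19/8$, and $s(B_3)$ exceeds each of $g_0,g_1,g_2$. So any two of these gaps sum to more than $5/8$. All three sum to less than $1$, so each lies in $(1/4,3/8)$, and $s(B_3)<3/8$. Together with~\eqref{eq:star}, this gives (a) and (b).

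A middle bin $B_j$ has size below $3/4$, and its timely items are larger than $g_0>1/4$, so there are at most two. If $B_j$ is not a twin, the trigger of $B_3$ passes it, so the trigger of $B_j$ is not its only timely item. Each of the two is smaller than $1-g_j-g_0<3/8$.
\end{proof}

We use the following random variables.
\begin{center}
\begin{tabular}{c|l}
$Z$ & total slack of all groups\\
$C$ & number of critical groups\\
$V$ & number of noncritical groups that contain a heavy bin\\
$U$ & number of heavy bins outside critical groups, including all faulty bins\\
$\Phi$ & number of faulty bins\\
$Q$ & number of twin pairs
\end{tabular}
\end{center}
Lemma~\ref{lem:slack} gives
\begin{equation}\label{eq:UV}
U\le75Z+\Phi,\qquad 3V\le56Z .
\end{equation}
By~\eqref{eq:star}, any two bins of a group have total size above $1$, so a group has at most one bin that is not heavy. This gives the first bound below, and summing the slacks gives the second:
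\begin{equation}\label{eq:cost}
\SF(I)\le\OPT(I)+3C+U,\qquad \SF(I)\le\tfrac{16}7\OPT(I)-Z+\Phi .
\end{equation}

The next two lemmas compare runs that differ in one coin. Changing a coin from $0$ to a given nonzero value divides the probability of a run by $400$.

\begin{lemma}\label{lem:loss}
$\Ex[Q]\le\Ex[4C+U]/200$ and $\Ex[\Phi]\le\Ex[U]/200$.
\end{lemma}
\begin{proof}
Suppose that $x$ creates a twin pair in a run $\omega'$, and let $\omega$ be obtained by resetting $c_x$ to $0$. In $\omega$, the item $x$ is the second item of a heavy bin $B$, which is not a twin. Each pair $(\omega,B)$ arises from at most two pairs $(\omega',x)$. As there are $4C+U$ heavy bins, the first bound follows. For the second, it suffices to show that if $B$ lies in a critical group of $\omega$, then $x$ creates no faulty bin in $\omega'$.

The first two items of $B$ are medium, so by Lemma~\ref{lem:critical}(b), $B$ is not the last bin of its group. The trigger $z$ of that last bin passes $B$ while $B$ is open. Since $z$ is medium, it arrives after $x$.

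In $\omega'$, let $H$ be the earlier twin and let $y$ be the first item of the later twin. Just after $x$ is packed, $H=B\setminus\{y\}$. By Lemma~\ref{lem:list}(b), the same items are subsequently offered to $B$ in $\omega$ and to $H$ in $\omega'$. As long as $H=B\setminus\{y\}$, the bin $H$ is open whenever $B$ is, and it accepts every item that $B$ accepts. So the equality persists until $H$ accepts an item that $B$ rejects. This happens no later than the arrival of $z$, because $s(B)-s(y)<1/2$ by Lemma~\ref{lem:critical}(a). At that moment $B$ is open, so it rejects the item for lack of room. From then on $s(H)+s(y)>1$, and the later twin is not faulty.
\end{proof}

\begin{lemma}\label{lem:gain}
$\Ex[C]\le\Ex[1200V+U+3Q]$.
\end{lemma}
\begin{proof}
A \emph{link} is a pair $(B,B')$ of consecutive bins in the list such that neither is a twin, $B$ is a middle bin of a critical group, and $B'$ belongs to a critical group but is not its first bin. Let $\Lambda$ be the number of links. We show that $\Lambda\ge C-U-3Q$ and $\Ex[\Lambda]\le1200\,\Ex[V]$.

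\emph{Counting links.}
Consider a middle bin of a critical group $B_0,\dots,B_3$. Its successor in the list is heavy. This is clear if the successor is a twin or is $B_3$. Otherwise, by Lemma~\ref{lem:list}(a), it was opened before $B_3$, so its first item passed $B_0$ while $B_0$ was open and is larger than $1/4$. Of the $2C$ successors of middle bins, at most $C$ are first bins of critical groups, and at most $U$ lie outside critical groups. Each twin pair meets at most three pairs of consecutive bins. Hence $\Lambda\ge C-U-3Q$.

\emph{The items of a link.}
Fix a link $(B,B')$ in a run $\omega$, where $B$ is in the group of $X$ and $B'$ is in the group of $X'$; possibly $X=X'$. Let $x$ be the second item of $B$ and $a$ the first item of $B'$. Let $y$ and $z$ be the triggers of $B$ and $B'$. By Lemma~\ref{lem:critical}, these items are medium, and each trigger is the first or second item of its bin.

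We claim that $z$ arrives by time $t_X$. This is clear if $B'$ is the last bin of the group of $X$. Otherwise, the medium trigger of that last bin passes $B'$. It cannot arrive before $z$, since $B'$ would then either not exist or be open with a single medium item. This proves the claim.

It follows that $a$ passes $B$ while $B$ is open, so $a$ arrives after $x$. All bins after $B'$ are opened later than $B'$, so $B$ is last in the list when $x$ arrives. Thus $x$ is eligible, and $c_x=0$.

Consider the items after $x$, up to and including $z$, that are not packed into a bin preceding $B$. None of them enters $B$, which has only two timely items. So the first of them is $a$. If $z\ne a$, those strictly between $a$ and $z$ pass the open bin $B'=\{a\}$, and so they are larger than $5/8$.

\emph{Changing the coin.}
Obtain $\omega'$ from $\omega$ by making $c_x$ nonzero. Choose the sign so that $y$ lies in the earlier twin if $z=a$, and in the later twin otherwise. Both twins are open through the arrival of $z$, unless one of them first receives an item of earlier deadline. By Lemma~\ref{lem:list}(b), the items just described are the ones offered to them. In particular, $a$ enters the earlier twin. If $z=a$, then $y$ and $z$ share a bin. If $z\ne a$, then one of three things happens: the bin of $y$ receives an item larger than $5/8$ before $z$ arrives; or $z$ becomes the third medium item of the earlier twin; or $z$ joins $y$.

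In every case, some $v\in\{y,z\}$ lies in one of these two twins and is \emph{not} the trigger of a bin with gap larger than $1/4$. Fix such a $v$, and let $Y\in\{X,X'\}$ be its bin in $\OPT$. The bin $Y$ has at most three items larger than $1/4$, and $v$ is one of them. By Lemma~\ref{lem:critical}(a), the group of $Y$ is therefore not critical in $\omega'$.

In $\omega$, the first bin of the group of $Y$ is heavy and precedes $B$, as does its twin if it has one. By Lemma~\ref{lem:list}(b), this bin has the same contents in $\omega'$ and is still not faulty. So the group of $Y$ is counted by $V$ in $\omega'$.

Finally, the map $(\omega,B,B')\mapsto(\omega',v)$ is injective. Indeed, the twin pair containing $v$ determines $x$, and hence $\omega$ and $B$. For each $\omega'$ there are at most $3V$ possible items $v$. Therefore $\Ex[\Lambda]/400\le3\,\Ex[V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SF}]
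Put $\zeta=\Ex[Z]$. By~\eqref{eq:UV} and Lemma~\ref{lem:loss}, $\Ex[U]\le75\zeta+\Ex[U]/200$. Hence $\Ex[U]\le76\zeta$ and $\Ex[\Phi]\le0.38\zeta$. Lemmas~\ref{lem:loss} and~\ref{lem:gain} and~\eqref{eq:UV} give
\[
0.94\,\Ex[C]\le22400\zeta+1.015\,\Ex[U],
\]
so $\Ex[C]\le24000\zeta$. Substituting into~\eqref{eq:cost}, we obtain
\[
\Ex[\SF(I)]\le\min\left\{\OPT(I)+72076\zeta,\ \ \tfrac{16}7\OPT(I)-0.62\zeta\right\}.
\]
If $\zeta\le\OPT(I)/60000$, the first expression is at most $2.21\,\OPT(I)$. Otherwise, the second is at most $(16/7-10^{-5})\OPT(I)$.
\end{proof}

\section{Further Directions}

The main remaining problem is the optimal randomized ratio. By Theorem~\ref{thm:SF} and Appendix~\ref{app:RLB}, it lies between $2$ and $16/7-10^{-5}$. Our analysis changes one coin at a time and needs twins to be rare, so a large improvement would probably require a different argument. We also do not know whether reading the deadlines helps a randomized algorithm.

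The adversary of Section~\ref{sec:GLB} uses nested intervals of different lengths. It would be interesting to find the optimal ratio when all intervals have the same length, or more generally when deadlines are ordered as the arrivals are.

\appendix

\section{A Lower Bound for Randomized Algorithms}\label{app:RLB}

\begin{theorem}\label{thm:RLB}
Every randomized online algorithm has competitive ratio at least $2$, even if all items are arbitrarily small.
\end{theorem}
\begin{proof}
Let $N$ be a large integer. Release one phase of $N^3$ items of size $1/N^2$ by the update rule of Section~\ref{sec:GLB}, with one change: each item is declared early independently with probability $1/N$, regardless of how it is packed. Then release $N$ final items of size $1/N^2$ as in Algorithm~\ref{alg:adversary}. This distribution on inputs does not depend on the algorithm.

Let $K$ be the number of online bins that contain an early item. Let $R$ be the number of items of the phase that are packed into a bin, new or old, holding no early item beforehand. The deadline of an item depends only on the labels of previous items, so its own label is independent of its placement. Hence $\Ex[K]=\Ex[R]/N$. The other $N^3-R$ items lie in the $K$ bins, so $N^3-R\le N^2K$. It follows that $\Ex[K]\ge N^2/(N+1)>N-1$. These bins close before the final items arrive, and the final items lie in $N$ distinct bins. Thus $\Ex[\ALG(I)]\ge2N-1$.

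The early items have expected total size $1$, so offline they need at most two bins in expectation. Each final item can share a bin with $N^2-1$ late items, and one more bin holds the at most $N$ late items that remain. Hence $\Ex[\OPT(I)]\le N+3$. Some fixed input in the support therefore gives ratio at least $(2N-1)/(N+3)$, and every such input has $\OPT(I)\ge N$.
\end{proof}

\end{document}
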